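\documentclass[11pt,leqno]{amsart}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Regular polygons and sharp eigenvalue inequalities]
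{Regular Polygons and Sharp Dirichlet Eigenvalue Inequalities on Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp lower bounds for the first Dirichlet eigenvalue of planar convex sets in terms of area and perimeter. For every sufficiently small $\theta>0$, all minimizers of $\lambda_1(\Omega)|\Omega|-\theta|\partial\Omega|^2/|\Omega|$ among convex sets are regular polygons, and we determine their number of sides. As a consequence, for large $N$ the regular $N$-gon uniquely minimizes $\lambda_1$ among \emph{all} convex sets with the same area and perimeter. This strengthens the P\'olya--Szeg\H{o} inequality for convex polygons with many sides, and gives the best constant in a remainder term of Antunes--Freitas type. The proof combines a decomposition into thin sectors, a gluing estimate for their mixed eigenvalues, and a sharp Fourier inequality. It uses no computer assistance.
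\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded open convex set, and let $\lambda_1(\Omega)$ be the lowest eigenvalue of
\[
-\Delta u=\lambda u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\]
The Faber--Krahn inequality states that $\lambda_1(\Omega)|\Omega|\ge\pi j^2$, with equality only for disks. Here $j$ is the first positive zero of $J_0$. For the regular $N$-gon $R_N$, put
\[
c_N:=\lambda_1(R_N)|R_N|,\qquad
p_N:=\frac{|\partial R_N|^2}{|R_N|}=4N\tan\frac\pi N .
\]
P\'olya and Szeg\H{o} \cite{PS} conjectured that $\lambda_1(\Omega)|\Omega|\ge c_N$ for every $N$-gon. This was proved for convex polygons and large $N$ by Cheng, Gui, Hu and Li \cite{CGHL}, and then for all $N$ in the preprints of Wang \cite{Wang} and Li \cite{Li}.

A second group of inequalities involves the perimeter. Makai \cite{Makai} showed that
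\begin{equation}\label{eq:Makai}
\lambda_1(\Omega)|\Omega|\ge\frac{\pi^2}{16}\frac{|\partial\Omega|^2}{|\Omega|}
\end{equation}
for convex $\Omega$, and thin triangles show that the constant is sharp. Antunes and Freitas \cite{AF} proposed to add the isoperimetric deficit to the P\'olya--Szeg\H{o} inequality, that is, to look for bounds
\begin{equation}\label{eq:AF}
\lambda_1(\Omega)|\Omega|\ge c_N+\theta\Bigl(\frac{|\partial\Omega|^2}{|\Omega|}-p_N\Bigr).
\end{equation}
For triangles, Indrei \cite{Indrei} proved \eqref{eq:AF} with some $\theta>0$. The sharp value $\theta=\pi^2/16$ was conjectured by Siudeja \cite{Siudeja} and by Laugesen and Siudeja \cite{LS}, and it is the subject of the computer-assisted work of Endo, Liu and Mariano \cite{ELM}.\footnote{The sum in \cite[Lemma 3.2]{ELM} should enter with a minus sign, as usual for a lowest eigenvalue. This affects the verification there near the equilateral triangle. Nothing below depends on the results of \cite{ELM}.} Inequality \eqref{eq:AF} says that $R_N$ minimizes
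\[
\cF_\theta(\Omega):=\lambda_1(\Omega)|\Omega|-\theta\,\frac{|\partial\Omega|^2}{|\Omega|}.
\]

In the P\'olya--Szeg\H{o} problem and in the results on triangles, the number of sides is prescribed. Regular polygons are also expected to be optimal when it is not. For instance, Parini \cite{Parini} conjectured that the square minimizes $\lambda_1/h^2$ among planar convex sets, where $h$ is the Cheeger constant. Ftouhi and Lamboley \cite{FL} studied the possible values of area, perimeter and $\lambda_1$. Building on \cite{LNP}, they proved that the convex sets minimizing $\lambda_1$ at given area and perimeter are polygons, apart from the disk. Their computations suggest the following.

\begin{conj}[cf.\ \cite{FL}]\label{conj}
For each $N\ge3$, the polygon $R_N$ minimizes $\lambda_1$ among all convex sets with the same area and the same perimeter.
\end{conj}

We prove this conjecture for all large $N$, by finding the minimizers of $\cF_\theta$ for all small $\theta$. Set
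\[
\theta_N:=\frac{c_{N-1}-c_N}{p_{N-1}-p_N}.
\]

\begin{theorem}\label{thm:main}
There is an integer $N_0$ such that, for every $N\ge N_0$ and every bounded open convex set $\Omega\subset\R^2$,
\begin{equation}\label{eq:main}
\lambda_1(\Omega)|\Omega|\ge c_N+\theta_N\Bigl(\frac{|\partial\Omega|^2}{|\Omega|}-p_N\Bigr).
\end{equation}
Equality holds if and only if $\Omega$ is a regular polygon with $N$ or $N-1$ sides. The sequence $(\theta_N)_{N\ge N_0}$ is strictly decreasing, and
\[
\theta_N=\frac{9\zeta(3)j^2}{2\pi^2N}\,(1+o(1)).
\]
If $\theta_{N+1}<\theta<\theta_N$, then $R_N$ is the only minimizer of $\cF_\theta$ among convex sets, up to similarity.
\end{theorem}

Thus, for $0<\theta\le\theta_{N_0}$, every convex minimizer of $\cF_\theta$ is a regular polygon. To our knowledge, such minimizers had not been identified for any $\theta>0$.

\begin{corollary}\label{cor}
Let $N\ge N_0$.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
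\item If $\Omega$ is convex, $|\Omega|=|R_N|$ and $|\partial\Omega|\ge|\partial R_N|$, then $\lambda_1(\Omega)\ge\lambda_1(R_N)$. Equality holds only if $\Omega$ is congruent to $R_N$.
\item Inequality \eqref{eq:AF} holds for all convex $N$-gons if and only if $\theta\le\theta_N$.
\end{enumerate}
\end{corollary}

Every $N$-gon satisfies $|\partial\Omega|^2/|\Omega|\ge p_N$, so (i) contains the theorem of \cite{CGHL}. It does not follow from \cite{CGHL,Wang,Li}, because the competitors may have any number of sides or a curved boundary.

\begin{remark}
Our proof gives no numerical value for $N_0$. Conjecture \ref{conj} for small $N$ and Parini's conjecture remain open. Some restriction on $N$ is needed in Theorem \ref{thm:main}: we have $\theta_4\approx0.64>\pi^2/16$, and $\cF_\theta$ is unbounded below for $\theta>\pi^2/16$.
\end{remark}

We now outline the method. For small $\theta$, a nearly optimal polygon is close to a disk. We cut it along the rays from its centroid on which the radial function has a critical point, and we subdivide the wide sectors. Each resulting \emph{cell} carries a mixed Dirichlet--Neumann problem. For a regular polygon, the cells are congruent right triangles. The proof has three ingredients.

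\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
\item \textbf{A single cell.} To leading order, the contribution of a cell is a quadratic form in the slope of its boundary. A sharp Fourier inequality (Theorem \ref{thm:Fourier}) shows that the best cell is a right triangle with a definite angle. Near that triangle, Lemma \ref{lem:round} shows that any bending of the Dirichlet side has a first-order cost.
\item \textbf{Gluing.} Neumann bracketing gives only the smallest eigenvalue of the cells. By adding Robin terms that cancel across the cuts, we replace this minimum by an average (Theorem \ref{thm:glue}).
\item \textbf{Exact comparison.} A counting argument shows that the nearly triangular cells occur in an even number $2M$, with alternating orientation. All errors can then be absorbed by the distance to $R_M$, and no remainder is left.
\end{enumerate}

Decompositions into triangles with mixed boundary conditions are used in \cite{Li}; see also \cite{SZ} for the capacity. A different Fourier inequality with inverse-cubic weights, for a bounded number of vertices, appears in \cite{CGHL}. Theorem \ref{thm:Fourier} is proved by the linear programming method, as in \cite{CK}. Cutting at critical points to obtain periodicity is familiar from one-dimensional models of microstructure \cite{Muller}.

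\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes the normalization and defines cells. Section \ref{sec:theory} contains the estimates for one cell, the gluing theorem and the Fourier inequality. Section \ref{sec:proof} proves Theorem \ref{thm:main} and Corollary \ref{cor}.

\section{Preliminaries}\label{sec:prelim}

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$. The positive constants $C$ and $c$ are absolute; in Section \ref{sec:proof} they may depend on two numbers $K,\sigma$ that are fixed once and for all. For a function on the circle, $\av f$ is its mean and $\Var f=\av{|f-\av f|^2}$.

\subsection{Nearly optimal polygons}
Put $t=4\theta/j^2$ and
\[
\cG_t(\Omega):=\Bigl(\frac{\lambda_1(\Omega)|\Omega|}{\pi j^2}-1\Bigr)
-t\Bigl(\frac{|\partial\Omega|^2}{4\pi|\Omega|}-1\Bigr).
\]
Then $\cF_\theta=\pi j^2(\cG_t+1-t)$, and $\cG_t$ vanishes on disks. For small $t$, its infimum over convex sets is finite by \eqref{eq:Makai}. By continuity in the Hausdorff metric, it equals the infimum over convex polygons.

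A convex polygon $\Omega$ is called \emph{nearly optimal} if it has area $\pi$, its centroid is $0$, and $\cG_t(\Omega)\le\inf\cG_t+t^6$. Statements about such polygons that contain $o(1)$ refer to $t\to0$ and are uniform in $\Omega$.

Write $\Omega=\{re^{\ii\omega}:r<e^{\eta(\omega)}\}$ and $\gamma=\arctan\eta'$. On an edge whose outer normal has argument $\varphi$, we have $\gamma=\omega-\varphi$. So $\gamma$ has slope $1$, with a downward jump at each vertex. The centroid condition, and the Cauchy--Schwarz inequality applied to $|\partial\Omega|=\int e^\eta(1+\eta'^2)^{1/2}$, give
\begin{equation}\label{eq:centroid}
\int_0^{2\pi}e^{3\eta+\ii\omega}\,d\omega=0,\qquad
\frac{|\partial\Omega|^2}{4\pi|\Omega|}-1\le\av{\eta'^2}.
\end{equation}

\begin{lemma}\label{lem:disk}
For nearly optimal polygons, $\|\eta\|_\infty+\|\eta'\|_\infty=o(1)$. The positive $L^2$-normalized first eigenfunction, extended by zero, tends uniformly to that of the unit disk.
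\end{lemma}

\begin{proof}
From $\cG_t(\Omega)\le t^6$ and \eqref{eq:Makai}, we get $\lambda_1(\Omega)|\Omega|\le\pi j^2+O(t)$ and a bound on the perimeter. By Blaschke's selection theorem and the equality case of the Faber--Krahn inequality, $\Omega$ tends to the unit disk. Convexity gives $\cos\gamma\ge\min e^\eta/\max e^\eta$, which tends to $1$. The eigenfunctions converge in $L^2$, and they are uniformly Lipschitz because the domains are convex.
\end{proof}

\subsection{Cells}
We use coordinates $(x,y)$ for the point $e^{x+\ii y}$, and write $r=e^x$. The Dirichlet integral keeps its form in these coordinates, and the area element is $e^{2x}dx\,dy$. A \emph{cell} of angle $a$ is a set
\[
\cC=\{0<y<a,\ x<\eta(y)\},
\]
where $\eta$ is monotone and Lipschitz. It is \emph{$\varepsilon$-thin} if $a+\|\eta'\|_\infty\le\varepsilon$. We always take $\varepsilon$ small.

Let $\mu$ be the first eigenvalue of $-\Delta$ on $\cC$, with the Dirichlet condition on $\Gamma=\{x=\eta(y)\}$ and the Neumann condition on the two radial sides. Let $U$ be the eigenfunction that equals $1$ at the apex. Define
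\[
L=\log\frac{j}{\sqrt\mu},\qquad
\Lambda=\frac1a\int_0^ae^{2(\eta-L)}dy-1,\qquad
\Pi=\frac1a\int_0^a\eta'^2dy,\qquad
\delta=\int_0^a|\eta'|\,dy .
\]
Thus $e^L$ is the radius of the circular sector with eigenvalue $\mu$, and $\Lambda$ is the relative excess of area over that sector. Comparison with inscribed and circumscribed sectors gives
\begin{equation}\label{eq:gap}
\min\eta\le L\le\max\eta,\qquad \mu_2\ge j_{0,2}^2e^{-2\max\eta}\ge4\mu,
\end{equation}
where $\mu_2$ is the second eigenvalue of a thin cell and $j_{0,2}\approx5.52$ is the second zero of $J_0$. We also need
\[
\beta(y)=\int_0^{e^{\eta(y)}}U^2r\,dr,\qquad m=\int_0^a\beta\,dy=\int_\cC U^2,
\]
\[
\tau^-=\log\frac{a\beta(0)}m,\qquad \tau^+=\log\frac{a\beta(a)}m,\qquad
\xi=\int_0^a\bigl(e^{3(\eta-L)}-1\bigr)e^{\ii y}dy .
\]
The quantities $\Lambda,\Pi,\delta,\tau^\pm,\xi$ are invariant under dilations.

Finally, let $\cK$ be the operator on $L^2(0,a)$ that multiplies $\sin(n\pi y/a)$ by $a/(n\pi)$. Its kernel is
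\begin{equation}\label{eq:kernel}
\cK(y,y')=\frac1\pi\log\left|\frac{\sin(\pi(y+y')/2a)}{\sin(\pi(y-y')/2a)}\right|\ge0 .
\end{equation}
If $z$ is a function on $(0,a)$, then $(z',\cK z')$ is the least Dirichlet integral of a function on the half-strip $\{x<0,\ 0<y<a\}$ that equals $z$ on $\{x=0\}$. Put $H=\frac2a(\eta',\cK\eta')$. Then
\begin{equation}\label{eq:trivial}
\delta\le\varepsilon a,\qquad\delta^2\le a^2\Pi,\qquad 0\le H\le a\Pi .
\end{equation}

\section{Main Theory}\label{sec:theory}

\subsection{The eigenvalue of a thin cell}

\begin{lemma}\label{lem:max}
Let $\cC$ be a thin cell and $0<k\le3e^{-\max\eta}$. Let $Z\in H^1(\cC)\cap C(\overline\cC)$ solve $\Delta Z+k^2Z=0$, with the Neumann condition on the radial sides. If $Z$ vanishes at the apex, then
\[
|Z(x,y)|\lesssim e^{-(\min\eta-x)_+/a}\sup_\Gamma|Z| .
\]
\end{lemma}

\begin{proof}
Let $S=\sup_\cC|Z|$. For $x<\min\eta$ we have $Z=\sum_{n\ge1}z_n(r)\cos(n\pi y/a)$, where $z_n$ is a multiple of $J_{n\pi/a}(kr)$ and $|z_n|\le2S$. The term $n=0$ is absent because $Z$ vanishes at the apex. For large $\nu$ and $0<s\le3$, we have $sJ_\nu'(s)/J_\nu(s)\ge\nu/2$. Summing the series, we get $|Z|\le CSe^{-(\min\eta-x)/a}$ for $x\le\min\eta-a$.

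Fix a large number $M$. In the layer $x>\min\eta-Ma$, the function $\cos(3(x-\min\eta))$ is a supersolution with values in $[\frac12,1]$. The maximum principle gives $S\le2\sup_\Gamma|Z|+2Ce^{-M}S$. Hence $S\lesssim\sup_\Gamma|Z|$.
\end{proof}

Put $\Phi(s)=J_0(je^s)$ and $\kappa=jJ_1(j)$. Since $\Phi(0)=\Phi''(0)=0$,
\begin{equation}\label{eq:Phi}
\Phi(s)=-\kappa s+O(|s|^3),\qquad\Phi'(s)=-\kappa+O(s^2)\qquad(s\to0).
\end{equation}

\begin{lemma}\label{lem:expansion}
For an $\varepsilon$-thin cell,
\begin{gather}
\Lambda=(1+O(\varepsilon))H+O(a^2\Pi),\label{eq:Lambda}\\
m=\frac{a\kappa^2}{2\mu}\bigl(1+O(a^2\delta)\bigr),\qquad
\tau^\pm\lesssim a^2\delta,\qquad \xi\lesssim a^2\Pi+a^2\delta,\label{eq:tau}\\
\int_\cC(\partial_yU)^2\lesssim\varepsilon m,\qquad
\int_\cC r^2U^2=e^{2L}\Bigl(\frac{j^2-2}{3j^2}+O(\varepsilon)\Bigr)m.\label{eq:moment}
\end{gather}
\end{lemma}

\begin{proof}
After a dilation, $L=0$ and $|\eta|\le\delta$. Write $U=\Phi(x)-Z$. Then $Z=\Phi(\eta)=O(\delta)$ on $\Gamma$, and Lemma \ref{lem:max} gives
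\begin{equation}\label{eq:Z}
|Z|\lesssim\delta\, e^{-(\min\eta-x)_+/a},\qquad\int_\cC|Z|\lesssim a^2\delta .
\end{equation}
Let $Q(v,v')=\int_\cC(\nabla v\cdot\nabla v'-\mu vv')$. Since $U=0$ on $\Gamma$, we have $Q(U,U)=Q(\Phi,U)=0$. By Green's formula and \eqref{eq:Phi},
\begin{equation}\label{eq:QZ}
Q(Z,Z)=Q(\Phi,\Phi)=\int_0^a\Phi(\eta)\Phi'(\eta)\,dy=\kappa^2\int_0^a\eta\,dy+O(a\delta^3).
\end{equation}

Let $\phi$ be the function on $\cC$ that equals $\Phi(\eta)$ on $\Gamma$ and has least Dirichlet integral. Then $|\phi|\lesssim\delta$ and $Q(Z,Z)=Q(Z,\phi)$. Using \eqref{eq:Z}, we get
\[
\|\nabla\phi\|^2\le\|\nabla Z\|^2\le\|\nabla Z\|\,\|\nabla\phi\|+O(a^2\delta^2).
\]
So $\|\nabla Z\|^2$ and $Q(Z,Z)$ both equal $\|\nabla\phi\|^2+O(a^2\delta^2)$.

The shear $(x,y)\mapsto(x-\eta(y),y)$ maps the cell onto the half-strip and changes Dirichlet integrals by a factor $1+O(\varepsilon)$. Moreover, $(\Phi(\eta))'=-\kappa(1+O(\delta^2))\eta'$, the function $\eta'$ has one sign, and the kernel of $\cK$ is nonnegative. Therefore
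\[
\|\nabla\phi\|^2=(1+O(\varepsilon))\kappa^2aH/2 .
\]
Since $\Lambda=\frac2a\int_0^a\eta\,dy+O(\delta^2)$, \eqref{eq:Lambda} follows from \eqref{eq:QZ} and \eqref{eq:trivial}. We also obtain $\|\nabla Z\|^2\lesssim a^2\Pi$, which gives the first part of \eqref{eq:moment}.

From \eqref{eq:Z} and $|\Phi(x)|\lesssim|x|$, for every $y$,
\[
\beta(y)=\int_0^1J_0(jr)^2r\,dr+O(a^2\delta)=\frac{\kappa^2}{2j^2}+O(a^2\delta).
\]
This proves the bounds on $m$ and $\tau^\pm$. The second part of \eqref{eq:moment} follows in the same way from the classical formula $\int_0^jJ_0^2s^3ds=\frac{j^2-2}3\int_0^jJ_0^2s\,ds$. Finally, $\int_0^a(e^{3\eta}-1)dy=\frac32a\Lambda+O(a\delta^2)\lesssim a^2\Pi$ and $e^{\ii y}=1+O(a)$, which gives the bound on $\xi$.
\end{proof}

\subsection{Right triangles and their perturbations}
Let $T_a$ be the cell with $\eta=-\log\cos y$. It is a right triangle. We denote its data by $U_0$, $\mu_0$, $L_0(a)$, $\Lambda_0(a)$, $\tau_0^\pm(a)$ and $\Pi_0(a)=a^{-1}\tan a-1$. We write $\xi_0^+(a)$ and $\xi_0^-(a)$ for the values of $\xi$ on $T_a$ and on its mirror image.

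The polygon $R_N$ consists of $2N$ copies of $T_{\pi/N}$, and its first eigenfunction restricts to a multiple of $U_0$ on each of them. Hence
\begin{equation}\label{eq:regular}
c_N=\pi j^2\bigl(1+\Lambda_0(\pi/N)\bigr),\qquad p_N=4\pi\bigl(1+\Pi_0(\pi/N)\bigr).
\end{equation}

\begin{lemma}\label{lem:triangle}
As $a\to0$,
\[
\frac{d^k}{da^k}\Bigl(\Lambda_0(a)-\frac{4\zeta(3)}{\pi^3}a^3\Bigr)\lesssim a^{7/2-k}\qquad(k=0,1,2).
\]
The functions $\tau_0^\pm$ and $\xi_0^\pm$ are $O(a^4)$, and their derivatives are $O(a^{5/2})$.
\end{lemma}

\begin{proof}
Here $\eta'=y(1+O(a^2))$, and $\frac2a(y,\cK y)=4\zeta(3)(a/\pi)^3$. By Lemma \ref{lem:expansion}, each of the functions $\Lambda_0-4\zeta(3)(a/\pi)^3$, $\tau_0^\pm$, $\xi_0^\pm$ is $O(a^4)$.

A linear change of variables turns the eigenvalue problem into the problem for the form $\iint(v_X^2+\varkappa v_Y^2)$ on the fixed triangle $0<Y<X<1$, with $\varkappa=\cot^2a$. Replacing $\varkappa$ by $(1+z)\varkappa$ is a form perturbation of relative size at most $|z|$, and the gap \eqref{eq:gap} is uniform. By analytic perturbation theory \cite[Ch.~VII]{Kato}, the eigenvalue and the eigenfunction are analytic in $z$ in a disk independent of $a$, with uniform bounds in the form norm. The quantities $\beta(0)$, $\beta(a)$ and $m/a$ are bounded quadratic forms of the eigenfunction in that norm.

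Thus each of the above functions $f$ satisfies $a^n|f^{(n)}(a)|\le C_n$ for all $n$. The Landau--Kolmogorov inequality on $[a,2a]$, with $n$ large, now gives $a^k|f^{(k)}(a)|\lesssim a^{7/2}$ for $k\le2$.
\end{proof}

The asymptotic formula for $c_N$ contained in this lemma is well known; see \cite{BGMR}. We need its differentiated form.

\begin{lemma}\label{lem:round}
Let $\cC$ be a cell of a convex polygon, with $\eta(0)=0$ and $0\le\gamma(y)\le y$. Put
\[
\chi(y)=-\log\cos y-\eta(y),\qquad b=\chi(a).
\]
Then, uniformly as $a\to0$,
\begin{gather}
|\Lambda-\Lambda_0(a)|+|\tau^\pm-\tau^\pm_0(a)|+a^{-1}|\xi-\xi_0^+(a)|\lesssim b,\label{eq:Lip}\\
\Lambda-\Lambda_0(a)\ge\frac8\pi\int_0^a\chi(y)\log\Bigl(2\cos\frac{\pi y}{2a}\Bigr)dy-o(a)\,b .\label{eq:round}
\end{gather}
\end{lemma}

\begin{proof}
The function $\chi$ is nondecreasing, and $0\le\chi\le b\le a^2$. Thus $e^{-b}T_a\subset\cC\subset T_a$ and $0\le L_0-L\le b$. This gives the bounds for $\Lambda$ and $\xi$.

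\smallskip
\emph{Comparison of the eigenfunctions.} Let $\ell$ be the distance to the line through an edge of $\Gamma$. The normal of this edge has argument $y-\gamma\in[0,a]$, so $\ell$ has nonnegative outer derivative on both radial sides. Comparison with a multiple of $\ell(4-\ell)$ gives $U\lesssim\ell$. Hence $U\lesssim\eta(y)-x$, and the corresponding bound holds for $U_0$.

The function $\widetilde U(x,y)=U(x-L_0+L,y)$ is the eigenfunction of a dilate of $\cC$ with eigenvalue $\mu_0$. The Dirichlet sides of this dilate and of $T_a$ are at distance $O(b)$. Applying Lemma \ref{lem:max} to $U_0-\widetilde U$ on their intersection, we find $|U_0-\widetilde U|\lesssim b$ everywhere; here all functions are extended by zero. This proves the bound for $\tau^\pm$. Since $\|\widetilde U-U\|^2\lesssim b^2\|\nabla U\|^2$, it also gives $\|U_0-U\|^2\lesssim ab^2$.

Let $Q_0(v)=\int_{T_a}(|\nabla v|^2-\mu_0v^2)$. Then $Q_0(U)=Q_0(U_0-U)$. By the Cauchy--Schwarz inequality in $x$,
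\begin{equation}\label{eq:shift}
(\mu-\mu_0)m=Q_0(U_0-U)\ge\int_{T_a\setminus\cC}|\nabla U_0|^2-Cab^2
\ge\int_{\{\chi>0\}}\frac{U_0(\eta(y),y)^2}{\chi(y)}\,dy-Cab^2 .
\end{equation}

\smallskip
\emph{A lower bound for $U_0$.} Put $d=\pi/a$. For a suitable $c_0>0$, the Schwarz--Christoffel map
\[
f(z)=c_0\int_0^z(1+s^d)^{-2/d}ds
\]
sends $\{|z|<1,\ 0<\arg z<a\}$ onto $T_a$. Its power series shows that $c_0=1+O(a^2)$ and $f(z)/z=1+O(a^2)$ uniformly. Define $G$ on $T_a$ by $G(f(z))=-\log|z|$. It is harmonic, satisfies the same boundary conditions as $U_0$, and equals $-x+O(a^2)$.

On the line $x=-a^{3/4}$, \eqref{eq:Phi} and \eqref{eq:Z} give $U_0=\kappa(1+O(a^{5/4}))G$. Since $U_0$ is superharmonic,
\begin{equation}\label{eq:UG}
U_0\ge\kappa(1-o(a))G\qquad\text{for }x\ge-a^{3/4}.
\end{equation}
Next, $|\arg(1+z^d)^{2/d}|\le a$, and so
\[
-G_x=\operatorname{Re}\frac{f(z)}{zf'(z)}=(1+O(a^2))|1+z^d|^{2/d}\ge1+\frac{2a}\pi\log|1+z^d|-O(a^2).
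\]
On $T_a\setminus\cC$ we have $0\le x\le a^2$, and hence $z^d=e^{\ii\pi y/a}+O(a)$. For $y\le a-a^{3/2}$, this gives
\[
\log|1+z^d|=\log\bigl(2\cos(\pi y/2a)\bigr)+O(\sqrt a).
\]
For the remaining $y$, integration of $f'$ gives $a-y\lesssim|f(z)-f(e^{\ii a})|\lesssim a|1+z^d|^{1/2}$. The two logarithms then differ by $O(|\log(1-y/a)|)$, whose integral over this range is $o(a)$. Integrating $-G_x$ across $T_a\setminus\cC$, we obtain
\[
\int_0^aG(\eta(y),y)\,dy\ge\int_0^a\chi\Bigl(1+\frac{2a}\pi\log\Bigl(2\cos\frac{\pi y}{2a}\Bigr)\Bigr)dy-o(a^2)\,b .
\]

\smallskip
\emph{Conclusion.} Insert \eqref{eq:UG} and $G^2/\chi\ge2G-\chi$ into \eqref{eq:shift}, and use the value of $m$ from \eqref{eq:tau}. This gives
\[
\log\frac\mu{\mu_0}\ge\frac{\mu-\mu_0}\mu\ge\frac2a\int_0^a\chi\,dy+\frac8\pi\int_0^a\chi\log\Bigl(2\cos\frac{\pi y}{2a}\Bigr)dy-o(a)\,b .
\]
On the other hand, $\log(|T_a|/|\cC|)=\frac2a\int_0^a\chi\,dy+O(a^2b)$. The difference of these two logarithms is $\log\frac{1+\Lambda}{1+\Lambda_0}=\Lambda-\Lambda_0+O(a^2b)$. This proves \eqref{eq:round}.
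\end{proof}

\subsection{The gluing estimate}
Let $\Omega$ be nearly optimal. Suppose that rays from the origin divide it into cells with angles $a_i=o(1)$. Choose one of the cells as $\cC_1$, and list the cells $\cC_1,\dots,\cC_n$ counterclockwise. Let $\omega_i$ be the initial angle of $\cC_i$, and put $y=\omega-\omega_i$ on that cell. We regard $\mu,L,\Lambda,\Pi,H$ as step functions of $\omega$. Define one more step function $w$ by
\begin{equation}\label{eq:w}
w_1=0,\qquad w_{i+1}=w_i+\tau_i^+-\tau_{i+1}^-\qquad(1\le i<n),
\end{equation}
and put
\[
\Xi=\sum_{i=1}^ne^{3L_i+\ii\omega_i}\xi_i,\qquad \cE=\Var\Lambda+\Var w+|\Xi|^2 .
\]

\begin{theorem}\label{thm:glue}
If $t$ is small, then for a suitable choice of $\cC_1$,
\[
\cG_t(\Omega)\ge\av{\Lambda-t\Pi}+\Var L-C\cE .
\]
\end{theorem}

\begin{proof}
Let $V^2=\Var\mu$, and let $P$ be the primitive of $\av\mu-\mu$ with mean zero. Choose $\cC_1$ so that $P$ has a zero in its closed angular interval. Then $P(\omega_1)=o(V)$, and the oscillation of $P$ on each cell is $o(V)$.

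Multiply each $U_i$ by a constant so that $m_i=a_ie^{w_i}$. By \eqref{eq:w}, the values of $\beta$ then agree across the cuts $\omega_2,\dots,\omega_n$. By \eqref{eq:tau}, $w=o(1)$, and all these values are $1+o(1)$. Put $\bar\mu=\av{e^w\mu}/\av{e^w}$, so that
\[
|\bar\mu-\av\mu|\lesssim V\sqrt{\Var w}=o(V).
\]
Let $q$ be the continuous function that is affine on each cell and satisfies
\[
q(\omega_i)\beta(\omega_i)=-\sum_{l<i}m_l(\mu_l-\bar\mu)\qquad(1\le i\le n+1),
\]
where $\omega_{n+1}=\omega_1+2\pi$. Then $q(\omega_1)=q(\omega_{n+1})=0$, and $q=P+o(V)$ uniformly.

Fix a cell and drop its index. For $v\in H^1(\cC)$ vanishing on $\Gamma$, consider the quadratic form
\[
S(v)=(\mu-\bar\mu)\int_\cC v^2+\Bigl[q\int v^2r\,dr\Bigr]_{y=0}^{y=a}
=\int_\cC\bigl((q'+\mu-\bar\mu)v^2+2qvv_y\bigr).
\]
The choice of $q$ gives $S(U)=0$. By \eqref{eq:moment}, the constant $q'+\mu-\bar\mu$ is therefore $o(1)$.

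Let $u$ be the normalized first eigenfunction of $\Omega$. On $\cC$, write $u=AU+v$ with $v\perp U$ in $L^2(\cC)$. By \eqref{eq:gap},
\[
\int_\cC(|\nabla u|^2-\mu u^2)=\int_\cC(|\nabla v|^2-\mu v^2)\ge\tfrac34\|\nabla v\|^2 .
\]
Let $\bar q$ be the maximum of $|q|$ on the cell. We have $S(v)=o(1)\|\nabla v\|^2$. By orthogonality, the mixed term in $S(u)$ is $2A\int_\cC q(Uv_y+U_yv)$. Since $|v_y|\le r|\nabla v|$, \eqref{eq:moment} bounds it in absolute value by
\[
2|A|\,\bar q\,\Bigl(\frac{j^2-2}{3j^2}+o(1)\Bigr)^{1/2}\|U\|\,\|\nabla v\| .
\]
We complete the square and use $\frac43\cdot\frac{j^2-2}{3j^2}<\frac13$ and $A^2\|U\|^2\le\int_\cC u^2$. The result is
\[
\int_\cC(|\nabla u|^2-\mu u^2)+S(u)\ge-\frac{\bar q^2}3\int_\cC u^2 .
\]

Now sum over the cells. The terms on the cuts cancel, so the left-hand sides add up to $\lambda_1(\Omega)-\bar\mu$. By Lemma \ref{lem:disk}, $\int_{\cC_i}u^2=(1+o(1))a_i/2\pi$. Hence
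\[
\lambda_1(\Omega)\ge\bar\mu-\tfrac13\av{P^2}-o(V^2).
\]
By Parseval's identity, $\av{P^2}\le V^2/4+2|\av{\mu e^{\ii\omega}}|^2$. Since $\mu=j^2e^{-2L}$ and $L=o(1)$, we have $V^2=(4j^4+o(1))\Var L$. Also, \eqref{eq:centroid} gives $\Xi=-\int_0^{2\pi}e^{3L+\ii\omega}d\omega$. Expanding both exponentials about $\av L$, we find $|\av{\mu e^{\ii\omega}}|\lesssim|\Xi|+\Var L$. As $j^2/3<2$, it follows that
\[
\frac{\lambda_1(\Omega)}{j^2}\ge\av{e^{-2L}}-2\Var L-C\cE .
\]
We multiply this by
\[
\frac{|\Omega|}\pi=\av{e^{2L}(1+\Lambda)}=\av{e^{2L}}(1+\av\Lambda)+O\bigl(\sqrt{\Var L\,\Var\Lambda}\bigr).
\]
Since $\av{e^{-2L}}\av{e^{2L}}=1+(4+o(1))\Var L$, we obtain
\[
\frac{\lambda_1(\Omega)|\Omega|}{\pi j^2}\ge1+\av\Lambda+\Var L-C\cE .
\]
The theorem follows from \eqref{eq:centroid}, because $\av{\eta'^2}=\av\Pi$.
\end{proof}

\subsection{A sharp Fourier inequality}
Put
\[
\alpha=\frac{\pi^3}{18\zeta(3)},\qquad e_*=-\frac{\alpha^2}9 .
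\]

\begin{theorem}\label{thm:Fourier}
Let $a,t>0$. Suppose that $0\le\gamma(y)\le y$ on $(0,a)$ and that $y-\gamma(y)$ is nondecreasing. Then
\begin{equation}\label{eq:Fourier}
\frac2a(\gamma,\cK\gamma)-\frac ta\int_0^a\gamma^2dy\ge e_*t^3 .
\end{equation}
Equality holds if and only if $a=\alpha t$ and $\gamma(y)=y$.
\end{theorem}

\begin{proof}
The odd $2a$-periodic extension of $\gamma$ satisfies $\gamma'=1-2a\varpi$, where $\varpi$ is an even probability measure on $\R/2a\Z$. If $\varpi_n=\int\cos(n\pi y/a)\,d\varpi$, then the sine coefficients of $\gamma$ are $-2a\varpi_n/(n\pi)$. Put
\[
\rho=\frac{2\alpha}\pi=\frac{\pi^2}{9\zeta(3)},\qquad
\psi(k)=\frac\rho{k^3}-\frac1{k^2},\qquad k_n=\frac{n\alpha t}a .
\]
The left-hand side of \eqref{eq:Fourier} equals $2\alpha^2\pi^{-2}t^3\sum_{n\ge1}\psi(k_n)\varpi_n^2$. Since $\sum_{n\ge1}\psi(n)=-\pi^2/18$, we must show that
\begin{equation}\label{eq:LP}
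\sum_{n\ge1}\psi(k_n)\varpi_n^2\ge\sum_{n\ge1}\psi(n).
\end{equation}

Let
\[
v(s)=\frac{s-\rho s^2/2}{4\sinh^2(s/2)}=\Bigl(s-\frac{\rho s^2}2\Bigr)\sum_{n\ge1}ne^{-ns}\qquad(s>0).
\]
This function changes sign once, from positive to negative, and $\int_0^\infty sv\,ds=2\zeta(2)-3\rho\zeta(3)=0$. Hence $\int_0^\infty sv\,g\,ds$ is positive for strictly decreasing $g$ and negative for strictly increasing $g$. Define $f(0)=0$ and
\[
f(x)=(1-\cos x)\int_0^\infty\frac{sv(s)}{s^2+x^2}\,ds\qquad(x\ne0).
\]
Then $f$ is even, continuous and $O(x^{-2})$ at infinity. It is nonnegative, and its zero set is exactly $2\pi\Z$.

By Fubini's theorem, $\widehat f(k)=\int_\R f(x)e^{-\ii kx}dx$ is given by
\[
\widehat f(k)=\pi\int_0^\infty v(s)\Bigl(e^{-s|k|}-\tfrac12e^{-s|k-1|}-\tfrac12e^{-s|k+1|}\Bigr)ds .
\]
For $k\ge1$, the bracket equals $-2\sinh^2(s/2)e^{-sk}$, and so $\widehat f(k)=\frac\pi2\psi(k)$. For $0<k<1$, the bracket contains the additional term $\sinh((1-k)s)$. Since $\sinh((1-k)s)/s$ is strictly increasing, $\widehat f(k)<\frac\pi2\psi(k)$ in this range. Also,
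\[
\widehat f(0)=\pi\int_0^\infty\frac{s-\rho s^2/2}{e^s-1}\,ds=-\pi\sum_{n\ge1}\psi(n).
\]
By the Poisson summation formula,
\[
0\le\iint\sum_{l\in\Z}f\Bigl(\frac{\pi(y-y'+2al)}{\alpha t}\Bigr)d\varpi(y)\,d\varpi(y')
=\frac{\alpha t}{2\pi a}\Bigl(\widehat f(0)+2\sum_{n\ge1}\widehat f(k_n)\varpi_n^2\Bigr).
\]
This proves \eqref{eq:LP}.

Suppose that equality holds. Then the integrand vanishes on the support of $\varpi\otimes\varpi$. So $p=a/(\alpha t)$ is an integer, and $\varpi$ is supported on a coset of $2\alpha t\Z$. Moreover, $\varpi_n=0$ for $0<n<p$, so $\varpi$ is uniform on this coset. Thus $\gamma$ is an odd sawtooth function with period $2\alpha t$. As $\gamma\ge0$ on $(0,a)$, we must have $p=1$ and $\gamma(y)=y$. The converse is immediate.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $e_t(a)=\Lambda_0(a)-t\Pi_0(a)$. By \eqref{eq:regular}, $\cG_t(R_N)=e_t(\pi/N)$. By Lemma \ref{lem:triangle},
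\[
t^{-3}e_t(st)\longrightarrow\frac{4\zeta(3)}{\pi^3}s^3-\frac{s^2}3\qquad(t\to0),
\]
locally in $C^2(0,\infty)$. At $s=\alpha$, the limit has value $e_*$, first derivative $0$ and second derivative $2/3$. Hence there is $\sigma_0>0$ such that, for small $t$,
\begin{equation}\label{eq:convex}
ct\le e_t''(a)\le Ct,\qquad (ae_t(a))''\ge ct^2\qquad\text{for }|a/t-\alpha|\le\sigma_0 .
\end{equation}
On this interval, $e_t$ has a unique minimum point $a_t=(\alpha+o(1))t$, and $e_t(a_t)=(e_*+o(1))t^3$. Choosing $N$ with $\pi/N=a_t+O(t^2)$, we get
\begin{equation}\label{eq:upper}
\inf\cG_t\le e_t(a_t)+Ct^5 .
\end{equation}

Let $\Omega$ be a nearly optimal polygon. Divide the circle at the finitely many points where $\gamma(\omega+)\le0\le\gamma(\omega-)$. On each resulting arc, $\gamma$ has one sign. We call the arc \emph{rising} or \emph{falling} according to this sign. On a rising arc, $\gamma$ starts from $0$. If $y$ is measured from the initial point, then $0\le\gamma\le y$ and $y-\gamma$ is nondecreasing. A falling arc is the mirror image of a rising one, so we state the estimates for rising arcs only.

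Let $K\ge2\alpha$ and $0<\sigma\le\sigma_0$ be constants, to be chosen in Step 1. An arc of length at most $Kt$ is \emph{short} and forms one cell. Any other arc is \emph{long}, and we cut it into equal cells with angles in $[Kt/2,Kt]$. All cells are $o(1)$-thin by Lemma \ref{lem:disk}. Since $\eta'=(1+o(1))\gamma$, \eqref{eq:Lambda} and \eqref{eq:trivial} give, on every cell,
\begin{equation}\label{eq:cell}
\Lambda-t\Pi=(1+o(1))\frac2a(\gamma,\cK\gamma)-(1+o(1))\frac ta\int_0^a\gamma^2dy,\qquad\Lambda\lesssim t\Pi .
\end{equation}

For a short arc, put $\nu(s)=s-\gamma(as)/a$ for $0<s<1$. Its cell is called \emph{good} if
\[
|a/t-\alpha|\le\sigma\qquad\text{and}\qquad\|\nu\|_{L^1}\le\sigma .
\]
For a good cell $\cC_i$, let $b_i$ be the number $b$ of Lemma \ref{lem:round}, after a dilation and, if necessary, a reflection. All other cells are \emph{bad}. Let $\cB$ be the union of their angular intervals, and put
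\[
B=\int_\cB(t^3+t\eta'^2)\,d\omega .
\]

\subsection{Step 1: The contribution of each cell}
We show that
\begin{equation}\label{eq:step1}
\int_0^{2\pi}(\Lambda-t\Pi)\,d\omega\ge\sum_{\rm good}a_i\bigl(e_t(a_i)+ctb_i\bigr)+|\cB|\,e_t(a_t)+cB .
\end{equation}

\medskip
\noindent\textbf{Case of a long arc $J$.}
Fix a small $\varepsilon_1>0$, and let $A\ge1$ and $K\ge8A$. Let $J'$ be the set of points of $J$ at distance at least $At$ from all endpoints of cells. Suppose that $y\in J'$ and $\gamma(y)\ge\varepsilon_1t$. For $0<y-y'\le\varepsilon_1t/2$, we have $\gamma(y')\ge\gamma(y)/2$, and \eqref{eq:kernel} gives
\[
\cK(y,y')\ge\frac1\pi\log\frac{2At}{\pi(y-y')}\ge\frac1\pi\log\frac{4A}{\pi\varepsilon_1}.
\]
Choose $A=A(\varepsilon_1)$ so large that these bounds imply $\cK\gamma(y)\ge10t\gamma(y)$. Then, summing over the cells in $J$,
\[
t\int_{J'}\gamma^2\le\frac1{10}\sum(\gamma,\cK\gamma)+\varepsilon_1^2t^3|J| .
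\]
If $y\in J\setminus J'$, then either $y\le At$ and $\gamma(y)\le At$, or $y-2At\in J'$ and $\gamma(y)\le\gamma(y-2At)+2At$. There are at most $2|J|/(Kt)$ cells in $J$. Therefore
\[
t\int_J\gamma^2\le\frac3{10}\sum(\gamma,\cK\gamma)+\Bigl(3\varepsilon_1^2+\frac{CA^3}K\Bigr)t^3|J| .
\]
Choose $\varepsilon_1$, and then $K$, so that the last bracket is at most $|e_*|/6$. We multiply this inequality by $3$ and combine it with \eqref{eq:cell}. For small $t$, we get
\[
\int_J(\Lambda-t\Pi)\ge t\int_J\eta'^2-\frac{|e_*|}2t^3|J|\ge|J|\,e_t(a_t)+c\int_J(t^3+t\eta'^2).
\]

\medskip
\noindent\textbf{Case of a good cell.}
Let $\ell(s)=\int_0^s\log(2\cos(\pi s'/2))\,ds'=\pi^{-1}\sum_{n\ge1}(-1)^{n+1}n^{-2}\sin n\pi s$. This function is concave and vanishes at $0$ and $1$. Moreover,
\[
\frac{8\alpha}\pi\int_0^1\ell\,ds=\frac{8\alpha}\pi\cdot\frac{7\zeta(3)}{4\pi^2}=\frac79 .
\]
Since $\ell(s)/s$ decreases, it follows that
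\begin{equation}\label{eq:79}
\frac{8\alpha}\pi\int_{s_0}^1\ell\,ds\le\frac79\int_{s_0}^12s\,ds\qquad(0\le s_0\le1).
\end{equation}

In Lemma \ref{lem:round} we have $\chi(as)=(1+O(a^2))a^2\int_0^s\nu$, so $b$ is comparable to $a^2\|\nu\|_{L^1}$. Also, $\Pi_0(a)-\Pi\ge a^2\int_0^1\nu(2s-\nu)\,ds$. Integrating by parts in \eqref{eq:round}, we obtain
\begin{equation}\label{eq:good}
\Lambda-t\Pi-e_t(a)\ge ta^2\int_0^1\nu\Bigl(2s-\nu-\frac{8a}{\pi t}\,\ell\Bigr)ds-o(t)\,b .
\end{equation}
The function $\nu$ is nondecreasing, $0\le\nu\le s$ and $\|\nu\|_{L^1}\le\sigma$. So $\nu\le\sqrt\sigma$ on $(0,1-\sqrt\sigma)$. The bracket in \eqref{eq:good} is therefore at least
\[
g(s)=-\frac{8(\alpha+\sigma)}\pi\,\ell(s)+\begin{cases}2s-\sqrt\sigma,&s<1-\sqrt\sigma,\\ s,&s\ge1-\sqrt\sigma .\end{cases}
\]
Since $\ell(1)=0$, there is $s_1<1$, independent of small $\sigma$, such that $g\ge\frac14$ on $[s_1,1]$. For $s_0\le s_1$, \eqref{eq:79} gives $\int_{s_0}^1g\ge\frac29(1-s_1^2)-C\sqrt\sigma$. Fix $\sigma$ so small that $\int_{s_0}^1g\ge c(1-s_0)$ for all $s_0\in[0,1]$. As $\nu$ is nonnegative and nondecreasing, $\int\nu g\ge c\|\nu\|_{L^1}$. Hence, for small $t$,
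\[
\Lambda-t\Pi\ge e_t(a)+ctb .
\]

\medskip
\noindent\textbf{Case of a short bad cell.}
The left-hand side of \eqref{eq:Fourier}, divided by $t^3$, is a continuous function of the pair $(a/t,\nu)\in[0,K]\times L^2(0,1)$. The admissible pairs form a compact set, by Helly's theorem. By Theorem \ref{thm:Fourier}, the minimum $e_*$ is attained only at $(\alpha,0)$; at $a/t=0$ the value is $0>e_*$. So this function is at least $e_*+c$ on short bad cells. Since $\Pi\lesssim t^2$ on such cells, \eqref{eq:cell} gives
\[
\Lambda-t\Pi\ge e_t(a_t)+c(t^3+t\Pi).
\]
The three cases together prove \eqref{eq:step1}.

\subsection{Step 2: Number and orientation of the good cells}
We first bound $\cE$ roughly. On good cells, $\eta'=O(t)$, and everywhere $\eta'=o(1)$. By \eqref{eq:cell} and \eqref{eq:tau},
\[
\Var\Lambda\lesssim t^2\int\Pi^2,\qquad
\|w\|_\infty\lesssim t^2\int|\eta'|,\qquad
\Xi\lesssim t\int\eta'^2+t^2\int|\eta'| ,
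\]
where the integrals are over the circle. Splitting them into their good and bad parts gives
\begin{equation}\label{eq:rough}
\cE\le Ct^6+o(B).
\end{equation}
Now Theorem \ref{thm:glue}, together with \eqref{eq:convex}, \eqref{eq:upper} and \eqref{eq:step1}, yields
\begin{equation}\label{eq:first}
t^2\sum_{\rm good}(a_i-a_t)^2+t^2\sum_{\rm good}b_i+B+\Var L\lesssim t^5 .
\end{equation}
In particular, $|\cB|\lesssim t^2$ and $\int_\cB|\eta'|\lesssim t^3$. On every good cell, $a_i-a_t\lesssim t^{3/2}$ and $b_i\lesssim t^3$. The number $n_g$ of good cells is comparable to $1/t$.

Across a good cell, $\eta$ changes by $\pm a_t^2/2+O(t^{5/2})$. On such a cell, $L$ differs from the mean of $\eta$ by $O(t^3)$, so
\[
L=\min\eta+a_t^2/6+O(t^{5/2}).
\]
List the good cells in cyclic order. Define $h_k$ by requiring that $\eta=\av L-a_t^2/6+h_ka_t^2/2$ at the initial point of the $k$-th one. Then $h_{k+1}-h_k=\pm1+O(\sqrt t)$. The value of $2(L-\av L)/a_t^2$ on the $k$-th good cell is $h_k+O(\sqrt t)$ if it rises, and $h_k-1+O(\sqrt t)$ if it falls.

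Since $\Var L\lesssim t^5$, only $O(1)$ good cells have $|L-\av L|>a_t^2/20$. Every good cell is therefore within $O(1)$ steps of one that does not. Hence every $h_k$ lies within $\frac1{10}+O(\sqrt t)$ of an integer. These integers form a closed walk with steps $\pm1$. So $n_g=2M$ is even.

Put $a_0=\pi/M$. We have $\sum_{\rm good}(a_i-a_0)=-|\cB|$, so \eqref{eq:first} gives $a_0=a_t+O(t^2)$. By \eqref{eq:convex}, the derivative of $ae_t(a)$ at $a_0$ is $e_t(a_t)+O(t^4)$, and
\[
\sum_{\rm good}a_ie_t(a_i)\ge2\pi e_t(a_0)-\bigl(e_t(a_t)+O(t^4)\bigr)|\cB|+ct^2\sum_{\rm good}(a_i-a_0)^2 .
\]
Inserting this into \eqref{eq:step1} and Theorem \ref{thm:glue}, we get
\begin{equation}\label{eq:second}
\cG_t(\Omega)\ge\cG_t(R_M)+c\cD-C\cE,
\end{equation}
where
\[
\cD:=t^2\sum_{\rm good}(a_i-a_0)^2+t^2\sum_{\rm good}b_i+B+\Var L .
\]
Since $\cG_t(\Omega)\le\cG_t(R_M)+t^6$, \eqref{eq:rough} and \eqref{eq:second} imply
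\begin{equation}\label{eq:D}
\cD\lesssim t^6 .
\end{equation}

If two consecutive good cells both rose or both fell, their values of $L$ would differ by $a_t^2/2+O(t^{5/2})$. This would give $\Var L\ge ct^5$, contrary to \eqref{eq:D}. Thus rising and falling good cells alternate.

\subsection{Step 3: Absorption of the error}
We now show that $\cE\lesssim t\cD$. Put
\[
S_1=\sum_{\rm good}|a_i-a_0|,\qquad S_2=\sum_{\rm good}b_i,\qquad S_3=t^2\int_\cB|\eta'| .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:D},
\begin{equation}\label{eq:S}
t^5S_1^2\lesssim t^2\cD,\qquad S_2^2\lesssim t^{-4}\cD^2\lesssim t^2\cD,\qquad S_3^2\lesssim t^3B .
\end{equation}

\medskip
\noindent\textbf{The term $\Var\Lambda$.}
On a good cell, Lemmas \ref{lem:triangle} and \ref{lem:round} give $\Lambda-\Lambda_0(a_0)\lesssim t^2|a_i-a_0|+b_i$. On a bad cell, $\Lambda-\Lambda_0(a_0)\lesssim t^3+t\Pi$ and $\Pi\le1$. Hence
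\[
\Var\Lambda\le\av{(\Lambda-\Lambda_0(a_0))^2}\lesssim t^3\cD+tS_2^2+tB\lesssim t\cD .
\]

\medskip
\noindent\textbf{The term $\Var w$.}
Let $\cC_i$ and $\cC_{i'}$, $i<i'$, be good cells with only bad cells between them. By \eqref{eq:w},
\[
w_{i'}-w_i=\tau_i^+-\tau_{i'}^-+\sum_{i<l<i'}(\tau_l^+-\tau_l^-).
\]
The two good cells have opposite orientations, so their facing sides correspond to the same side of $T_{a_0}$. By Lemmas \ref{lem:triangle} and \ref{lem:round},
\[
\tau_i^+-\tau_{i'}^-\lesssim t^{5/2}\bigl(|a_i-a_0|+|a_{i'}-a_0|\bigr)+b_i+b_{i'} .
\]
By \eqref{eq:tau}, the sum of $|\tau_l^\pm|$ over all bad cells is $O(S_3)$. So the oscillation of $w$ over the good cells is $O(t^{5/2}S_1+S_2+S_3)$. On a bad cell, $w$ differs from its value on some good cell by $O(t^4+S_3)$. Therefore
\[
\Var w\lesssim(t^{5/2}S_1+S_2+S_3)^2+t^8|\cB|\lesssim t^2\cD .
\]

\medskip
\noindent\textbf{The term $\Xi$.}
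By \eqref{eq:tau}, the bad cells contribute $O(B+S_3)$. On a good cell,
\[
\xi_i=\xi_0^\pm(a_0)+O\bigl(t^{5/2}|a_i-a_0|+tb_i\bigr),\qquad\xi_0^\pm(a_0)\lesssim t^4,
\]
with the sign given by the orientation. The initial angle of the $k$-th good cell is $\omega_*+ka_0+O(S_1+|\cB|)$, for some fixed $\omega_*$. Because the orientations alternate, the sum of $e^{\ii ka_0}$ over the rising cells vanishes, and so does the sum over the falling cells. Finally, $\sum_{\rm good}|L_i-\av L|\lesssim t^{-1}\sqrt{\Var L}$. Hence
\[
\Xi\lesssim t^{5/2}S_1+tS_2+t^3\bigl(S_1+|\cB|+\sqrt{\Var L}\bigr)+B+S_3 .
\]
By \eqref{eq:D} and \eqref{eq:S}, $|\Xi|^2\lesssim t^2\cD$.

\medskip
Thus $\cE\lesssim t\cD$. For small $t$, \eqref{eq:second} becomes
\begin{equation}\label{eq:final}
\cG_t(\Omega)\ge\cG_t(R_M)+c\cD,\qquad\text{with }\ \frac\pi M=(\alpha+o(1))t .
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
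Fix a small $t$. Take any sequence of convex polygons, of area $\pi$ and with centroid $0$, along which $\cG_t$ tends to its infimum. These polygons are eventually nearly optimal. The integer $M$ in \eqref{eq:final} takes finitely many values, so we may assume that it is constant. By \eqref{eq:final}, $R_M$ is a minimizer and $\cD\to0$.

It follows that $a_i\to\pi/M$ and $b_i\to0$ on the $2M$ alternating good cells, and that $|\cB|\to0$. After rotations, the radial functions therefore converge uniformly to that of $R_M$. Any convex minimizer is a limit of such a sequence, up to similarity. So minimizers exist, and each is a regular $M$-gon with $\pi/M=(\alpha+o(1))t$.

Now let $N$ be large and $t=4\theta_N/j^2$. By \eqref{eq:regular}, Cauchy's mean value theorem and Lemma \ref{lem:triangle},
\[
t=\frac{\Lambda_0(\frac\pi{N-1})-\Lambda_0(\frac\pi N)}{\Pi_0(\frac\pi{N-1})-\Pi_0(\frac\pi N)}=(1+o(1))\frac\pi{\alpha N}.
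\]
This is the stated formula for $\theta_N$. It also shows that $\pi/N$ and $\pi/(N-1)$ lie in the interval of \eqref{eq:convex}. The function $e_t$ is strictly convex there, and it takes the same value at these two points. So, among the points $\pi/M$ of that interval, $e_t$ is smallest exactly for $M=N-1$ and $M=N$. Hence $R_{N-1}$ and $R_N$ are the only minimizers of $\cF_{\theta_N}$. This proves \eqref{eq:main} and its equality cases.

The strict inequality \eqref{eq:main} for $\Omega=R_{N+1}$ says that $\theta_{N+1}<\theta_N$. For $\theta$ strictly between these numbers, $\cF_\theta$ is a convex combination of $\cF_{\theta_N}$ and $\cF_{\theta_{N+1}}$ with positive weights. Their only common minimizer is $R_N$, which is therefore the only minimizer of $\cF_\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that $N_0$ is so large that $\theta_N>0$. Then (i) follows from \eqref{eq:main}. In the case of equality, $|\partial\Omega|^2/|\Omega|=p_N$, which excludes $R_{N-1}$.

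Every $N$-gon satisfies $|\partial\Omega|^2/|\Omega|\ge p_N$, so \eqref{eq:main} implies \eqref{eq:AF} for $\theta\le\theta_N$. Convex $N$-gons that converge to $R_{N-1}$ show that no larger $\theta$ is possible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} P.~Antunes and P.~Freitas, \emph{New bounds for the principal Dirichlet eigenvalue of planar regions}, Experiment. Math. \textbf{15} (2006), 333--342.

\bibitem{BGMR} D.~Berghaus, B.~Georgiev, H.~Monien and D.~Radchenko, \emph{On Dirichlet eigenvalues of regular polygons}, J. Math. Anal. Appl. \textbf{538} (2024).

\bibitem{CGHL} Z.~Cheng, C.~Gui, Y.~Hu and Q.~Li, \emph{The P\'olya--Szeg\H{o} conjecture for convex polygons with many sides}, arXiv:2609.18500.

\bibitem{CK} H.~Cohn and A.~Kumar, \emph{Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. \textbf{20} (2007), 99--148.

\bibitem{ELM} R.~Endo, X.~Liu and P.~Mariano, \emph{Sharp Dirichlet eigenvalue inequalities on triangles}, arXiv:2605.04331.

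\bibitem{FL} I.~Ftouhi and J.~Lamboley, \emph{Blaschke--Santal\'o diagram for volume, perimeter, and first Dirichlet eigenvalue}, SIAM J. Math. Anal. \textbf{53} (2021), 1670--1710.

\bibitem{Indrei} E.~Indrei, \emph{On the first eigenvalue of the Laplacian for polygons}, J. Math. Phys. \textbf{65} (2024).

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{LNP} J.~Lamboley, A.~Novruzi and M.~Pierre, \emph{Regularity and singularities of optimal convex shapes in the plane}, Arch. Ration. Mech. Anal. \textbf{205} (2012), 311--343.

\bibitem{LS} R.~S.~Laugesen and B.~A.~Siudeja, \emph{Triangles and other special domains}, in: Shape Optimization and Spectral Theory (A.~Henrot, ed.), De Gruyter, 2017, 149--200.

\bibitem{Li} Y.~Li, \emph{A proof of the polygonal Faber--Krahn inequality}, arXiv:2611.27968.

\bibitem{Makai} E.~Makai, \emph{On the principal frequency of a membrane and the torsional rigidity of a beam}, in: Studies in Mathematical Analysis and Related Topics, Stanford Univ. Press, 1962, 227--231.

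\bibitem{Muller} S.~M\"uller, \emph{Singular perturbations as a selection criterion for periodic minimizing sequences}, Calc. Var. Partial Differential Equations \textbf{1} (1993), 169--204.

\bibitem{Parini} E.~Parini, \emph{Reverse Cheeger inequality for planar convex sets}, J. Convex Anal. \textbf{24} (2017), 107--122.

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton Univ. Press, 1951.

\bibitem{Siudeja} B.~Siudeja, \emph{Sharp bounds for eigenvalues of triangles}, Michigan Math. J. \textbf{55} (2007), 243--254.

\bibitem{SZ} A.~Yu.~Solynin and V.~A.~Zalgaller, \emph{An isoperimetric inequality for logarithmic capacity of polygons}, Ann. of Math. \textbf{159} (2004), 277--303.

\bibitem{Wang} H.~Wang, \emph{The P\'olya--Szeg\H{o} inequalities for polygons}, arXiv:2611.22305.

\end{thebibliography}

\end{document}
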